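# Coherence of Augmented Iwasawa Algebras: A Short Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Timmins proved that, among split-semisimple groups over a $p$-adic field, exactly those of rank one have a coherent mod $p$ augmented Iwasawa algebra. He also settled the question for the general linear groups and for a class of solvable groups. We give a short proof of all these results. Coherence is obtained by removing leaves from a finite tree. Non-coherence is obtained from a sum of coset representatives in a pro-$p$ group.

## Introduction

Let $G$ be a $p$-adic Lie group and $k$ a field of characteristic $p$. The augmented Iwasawa algebra $kG$, introduced by Kohlhaase in [Koh17], is the algebra of compactly supported $k$-valued measures on $G$. It is Noetherian when $G$ is compact. For other groups one asks instead whether it is coherent, since this makes the finitely-presented modules into an abelian category.

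Let $F$ be a finite extension of $\mathbb Q_p$. Shotton proved in [Sho20] that $kSL_2(F)$ is coherent, using Åberg's theorem [Åbe82] on amalgamated products of rings. Timmins showed in [Tim23] that coherence holds for $GL_2(F)$, but fails for every split-semisimple group of rank at least two. His proof of non-coherence computes an infinite set of relations for an ideal in a skew polynomial ring in two variables. It transfers the result to an extension of a Heisenberg group, and reduces to these two examples by an induction on nilpotent Lie algebras. His positive results use the theorems of Shotton and Åberg, and a theorem of Emerton [Eme08] on skew polynomial rings.

In this article two direct arguments replace all of these steps. Theorem 3.1 writes down a finite presentation of any finitely-generated left ideal when $G$ acts suitably on a tree. It covers $GL_2(F)$, $PGL_2(F)$ and the solvable groups together. Theorem 4.1 shows that if $U$ is unipotent and $k(U\rtimes\langle t\rangle)$ is coherent, then $t$ or $t^{-1}$ conjugates some compact open subgroup of $U$ into itself. Its proof uses no coordinates and computes no relations. The only substantial result on Iwasawa algebras that we assume is Lazard's Noetherianity theorem, and no result of [Tim23] is assumed.

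Several ideas come from earlier work. From [Tim23] we keep the reduction to a Borel subgroup by faithful flatness, and the use of an increasing chain of subgroups with Noetherian algebras in the solvable case. Flatness in the compact case goes back to Brumer [Bru66]. Theorem 3.1 is a variant of the results of Åberg, Shotton and Emerton, and its presentation is modelled on Waldhausen's Mayer–Vietoris presentations [Wal78]. Lemma 4.2 adapts to skew-Laurent rings the idea behind the splitting theorem of Bieri and Strebel, Theorem A of [BS78]. For compactly presented groups, see Abels [Abe87] and section 8.C of [CH16]. Bieri and Strebel also proved a discrete analogue of Theorem 1.4 in [BS79], which was extended in [HKKL24].

## 1. Main results

Throughout, $k$ is any field of characteristic $p$. The field $F$ has valuation $v_F$ and ring of integers $\mathcal O_F$. The four statements below are the main results of [Tim23], with the same numbering. There $k$ is assumed perfect, which we do not need.

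**Theorem 1.1.** *Let $\mathbb G$ be a non-trivial split-semisimple group over $F$, and $G=\mathbb G(F)$. The ring $kG$ is coherent exactly when the root system of $\mathbb G$ has rank $1$.*

**Corollary 1.2.** *The ring $kGL_n(F)$ is coherent exactly when $n\le 2$.*

In higher rank, coherence already fails for a Borel subgroup.

**Corollary 1.3.** *Let $\mathbb G$ be a split-solvable linear algebraic group over $F$ whose roots span a lattice of rank at least $2$. Then $k\mathbb G(F)$ is not coherent.*

This follows from a criterion for groups of triangular matrices. Write $\mathbb U_n$ and $\mathbb D_n$ for the upper unitriangular and diagonal subgroups of $\mathbb{GL}_n$. Take an algebraic $F$-subgroup $\mathbb U\le\mathbb U_n$, with Lie algebra $\mathfrak u$, and put $U=\mathbb U(F)$. Take a subgroup $T\le\mathbb D_n(F)$ which normalises $U$ and is closed in the $p$-adic topology. Conjugation by $T$ is diagonalisable, so

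$$\mathfrak u=\bigoplus_{\beta\in\Phi}\mathfrak u_\beta,$$

where $\Phi$ is the finite set of characters $\beta:T\to F^\times$ whose weight space $\mathfrak u_\beta$ is non-zero. Consider the continuous homomorphism

$$f:T\to\mathbb Z^\Phi,\qquad f(t)=\big(v_F(\beta(t))\big)_{\beta\in\Phi}.$$

**Theorem 1.4.** *Let $G=T\ltimes U$. The ring $kG$ is coherent exactly when $f(T)$ is generated by a single element of $(\mathbb Z_{\ge0})^\Phi$.*

We prove Theorem 1.4 in Section 5, and the other three statements in Section 6.

## 2. Augmented Iwasawa algebras

### 2.1 Definitions

Let $G$ be a $p$-adic Lie group and $K$ a compact open subgroup. Then $kK=\varprojlim k[K/K']$, the limit being over open normal subgroups, and

$$kG=kK\otimes_{k[K]}k[G],$$

with the multiplication extending those of $kK$ and $k[G]$. See Proposition 3.2 of [Sho20].

An element of $kK$ is the same as a measure on $K$, meaning a finitely additive $k$-valued function on the compact open subsets. Equivalently, it is a linear form on the space $C^\infty(K)$ of locally constant functions. Thus $kG$ is the convolution algebra of compactly supported measures on $G$, and group elements are Dirac measures.

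For a closed subset $Y\subseteq G$, we write $kY\subseteq kG$ for the measures supported in $Y$. For a closed subgroup this is its augmented Iwasawa algebra. A partition of $Y$ into relatively open sets $Y_i$ gives $kY=\bigoplus_i kY_i$. In particular, for an open subgroup $H$,

$$kG=\bigoplus_{g\in G/H}g\cdot kH=\bigoplus_{g\in H\backslash G}kH\cdot g.\tag{1}$$

A ring $R$ is *left coherent* if its finitely-generated left ideals are finitely-presented. Equivalently, every map of left modules $R^\ell\to R$ has finitely-generated kernel. Inversion on $G$ induces an anti-automorphism of $kG$, so we need not distinguish left from right coherence.

We use four standard facts.

* **(F1)** If $K$ is a compact $p$-adic Lie group, then $kK$ is Noetherian. This is Lazard's theorem: take Theorem 33.4 of [Sch11] over a Cohen ring of $k$, and reduce mod $p$.
* **(F2)** If $B$ is Noetherian and $\sigma$ is an automorphism of $B$, then the skew-Laurent ring $B[t,t^{-1};\sigma]$ is Noetherian ([GW04], Chapter 1).
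* **(F3)** Over a left Noetherian ring, any product of flat right modules is flat ([Cha60], Theorem 2.1).
* **(F4)** If $L$ is a closed subgroup of a profinite group $K$, then $K\to K/L$ has a continuous section ([Ser97], I.1.2).

**Lemma 2.1.** *If a $p$-adic Lie group $H$ has a compact open normal subgroup $K$ with $H/K\cong\mathbb Z^d$, then $kH$ is Noetherian.*

**Proof.** By (1), $kH$ is obtained from $kK$ by $d$ successive skew-Laurent extensions. Apply (F1) and (F2). $\square$

### 2.2 Passing to and from subgroups

**Lemma 2.2.** *Let $G$ be a $p$-adic Lie group.*

1. *If $kG$ is coherent and $H\le G$ is closed, then $kH$ is coherent.*
2. *If $G$ is an increasing union of open subgroups $G_j$ with each $kG_j$ coherent, then $kG$ is coherent.*

**Proof.** 1. We first show that $kG$ is a faithfully flat right $kH$-module. Let $K\le G$ be any compact open subgroup, and $L=K\cap H$. By (F4), $K\cong (K/L)\times L$ as a right $L$-space, so $C^\infty(K)\cong C^\infty(K/L)\otimes_k C^\infty(L)$. Choosing a basis of $C^\infty(K/L)$ and dualising shows that the right $kL$-module $kK$ is a non-empty product of copies of $kL$. It is therefore flat by (F1) and (F3), and faithfully flat since it has $kL$ as a direct summand.

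If $H=\bigsqcup_i Lh_i$, then $KH=\bigsqcup_i Kh_i$. So by (1), multiplication is an isomorphism

$$kK\otimes_{kL}kH\cong k(KH),$$

and $k(KH)$ is faithfully flat over $kH$. This applies also to each conjugate of $K$. Hence the right $kH$-module

$$kG=\bigoplus_{g\in K\backslash G/H}g\cdot k(g^{-1}KgH)$$

is faithfully flat.

Now let $Z$ be the kernel of a map $(kH)^\ell\to kH$. Then $kG\otimes_{kH}Z$ is the kernel of the induced map $(kG)^\ell\to kG$, so it is finitely-generated. Thus $kG\otimes_{kH}(Z/Z')=0$ for some finitely-generated $Z'\le Z$, and faithfulness gives $Z=Z'$.

2. Supports are compact, so any map $(kG)^\ell\to kG$ is induced from a map $(kG_j)^\ell\to kG_j$ for some $j$. The latter has a finitely-generated kernel $Z$. Since $kG$ is free over $kG_j$ by (1), the former has kernel $kG\otimes_{kG_j}Z$, which is finitely-generated. $\square$

## 3. Coherence for groups acting on a tree

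**Theorem 3.1.** *Let a $p$-adic Lie group $G$ act on a locally finite tree, transitively on the vertices. Suppose that the stabiliser $H$ of a vertex $o$ is open, and that $kH$ is Noetherian. Then $kG$ is coherent.*

The action is allowed to invert edges.

**Proof.** Put $R=kG$ and $A=kH$, and let $d$ be the distance in the tree. Let $R_r\subseteq R$ consist of the measures supported in

$$\{g\in G\mid d(o,go)\le r\}.$$

This set is a finite union of cosets $gH$. It is stable under inversion, so it is also a finite union of cosets $Hg$. Thus $R_r$ is an $(A,A)$-bimodule, finitely-generated on the left, and $R=\bigcup_r R_r$.

Let $I\subseteq R$ be a finitely-generated left ideal. Choose $r$ so that $M=I\cap R_r$ generates $I$. As $A$ is Noetherian, $M$ is a finitely-presented $A$-module. So multiplication

$$\mu:R\otimes_AM\to I$$

is a surjection from a finitely-presented $R$-module. We must show that $\ker\mu$ is finitely-generated.

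Let $P$ be the span of the tensors $a\otimes m$ with $a\in R_1$ and $m\in M$. If $m_1,\dots,m_\ell$ generate $M$, then $P=\sum_j R_1\otimes m_j$. Hence $P$ is finitely-generated over $A$, and so is its submodule $W=P\cap\ker\mu$. We claim that $\ker\mu=RW$.

For each vertex $v$, choose $g_v\in G$ with $g_vo=v$. By (1), any $\xi\in\ker\mu$ can be written as

$$\xi=\sum_{v\in Y}g_v\otimes m_v,\qquad m_v\in M,\qquad \sum_{v\in Y}g_vm_v=0,$$

where $Y$ is the vertex set of a finite subtree. We show that $\xi\in RW$ by induction on $|Y|$. If $|Y|=1$, then $\xi=0$.

Otherwise, let $v$ be a leaf of $Y$, with neighbour $w\in Y$. Any $g$ in the support of $g_vm_v$ also lies in the support of $g_um_u$ for some $u\in Y\setminus\{v\}$, because the sum is zero. So the ball of radius $r$ about $go$ contains both $v$ and $u$. Balls in a tree are convex, and the path from $v$ to $u$ passes through $w$. Therefore $d(w,go)\le r$.

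Putting $s=g_w^{-1}g_v$, we have shown that $sm_v\in R_r$. Also $sm_v\in I$, so $sm_v\in M$. Since $d(o,so)=1$, the element

$$\eta=s\otimes m_v-1\otimes sm_v$$

lies in $W$. Subtracting $g_w\eta$ from $\xi$ replaces the term $g_v\otimes m_v$ by $g_w\otimes sm_v$. The result is an element of $\ker\mu$ written over the subtree $Y\setminus\{v\}$, and it lies in $RW$ by induction. Hence $\xi\in RW$. $\square$

## 4. Non-coherence for cyclic extensions

### 4.1 Statements

**Theorem 4.1.** *Let $G=N\rtimes\langle t\rangle$ be a $p$-adic Lie group, with $N$ open and $t$ of infinite order. Suppose that every compact subset of $N$ lies in a pro-$p$ subgroup of $N$. If $kG$ is coherent, then $N$ has a compact open subgroup $C$ such that $tCt^{-1}\subseteq C$ or $t^{-1}Ct\subseteq C$.*

Coherence enters only through the following lemma. Intervals are taken in $\mathbb Z$.

**Lemma 4.2.** *Let $R=B[t,t^{-1};\sigma]$ be a left coherent skew-Laurent ring, and $J$ a finitely-generated left ideal of $B$. For $S\subseteq\mathbb Z$, put $J_S=\sum_{i\in S}t^iJt^{-i}$. Then for some $m\ge0$,*

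$$J_{(-\infty,m]}\cap J_{[0,\infty)}=J_{[0,m]}.$$

### 4.2 Proofs

**Proof of Theorem 4.1.** By (1), $kG$ is a skew-Laurent ring in $t$ over $B=kN$. For a compact open subgroup $V\le N$, write $\epsilon(V)\subseteq kV$ for the ideal of measures of total mass zero. Fix one such $V$. The left ideal $J=B\epsilon(V)$ is finitely-generated by (F1), so we may take $m$ as in Lemma 4.2.

For a finite non-empty $S\subseteq\mathbb Z$, let $V_S$ be the group generated by the $t^iVt^{-i}$ with $i\in S$. It is open and lies in a pro-$p$ group, so it is pro-$p$. As $J_S$ is a left ideal, the set $\{g\in N\mid g-1\in J_S\}$ is a subgroup. It contains $t^iVt^{-i}$ for each $i\in S$, and hence contains $V_S$. It follows that

$$g\equiv g'\pmod{J_S}\qquad\text{whenever } g,g'\in N\text{ and }gV_S=g'V_S.\tag{2}$$

Put

$$C=V_{[0,m]},\qquad C^-=V_{[-1,m]},\qquad C^+=V_{[0,m+1]},\qquad K=V_{[-1,m+1]}.$$

Then $t^{-1}Ct\subseteq C^-$ and $tCt^{-1}\subseteq C^+$, so it suffices to show that $C^-=C$ or $C^+=C$. Suppose not. Then $p$ divides both indices $[C^\pm:C]$.

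Let $z\in B$ be the sum of a set of representatives for the finite set $K/C$. Each left coset of $C^+$ in $K$ contains exactly $[C^+:C]$ of these representatives. By (2) they are congruent modulo $J_{[0,m+1]}$, and their number is zero in $k$. Hence $z\in J_{[0,m+1]}$. The same argument with $C^-$ gives $z\in J_{[-1,m]}$. By the choice of $m$,

$$z\in J_{[0,m]}\subseteq B\epsilon(C)=\bigoplus_{g\in N/C}g\,\epsilon(C).$$

Every measure on the right gives $C$ mass $0$. But $z$ gives $C$ mass $1$, a contradiction. $\square$

**Proof of Lemma 4.2.** Let $x_1,\dots,x_\ell$ generate $J$. The left $B$-linear map

$$\theta:R\to B,\qquad \theta\Big(\sum_i b_it^i\Big)=\sum_i b_i,$$

has kernel $R(t-1)$. Define $\phi:R^\ell\to B$ by $\phi(a_1,\dots,a_\ell)=\theta(\sum_j a_jx_j)$, and put $P_S=(\bigoplus_{i\in S}Bt^i)^\ell$. Since $\theta(bt^ix_j)=b\,t^ix_jt^{-i}$, we have $\phi(P_S)=J_S$.

The kernel $Z$ of $\phi$ is the projection to the first $\ell$ coordinates of the module of relations among $x_1,\dots,x_\ell,t-1$. By coherence, $Z$ is a finitely-generated $R$-module. After multiplying its generators on the left by a power of $t$, we may assume they all lie in $P_{[0,m]}$ for some $m\ge0$.

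Write $P^-=P_{(-\infty,m]}$ and $P^+=P_{[0,\infty)}$. The product of $bt^i$ with a generator lies in $P_{[i,i+m]}$. This is contained in $P^-$ if $i\le0$, and in $P^+$ if $i\ge0$. Therefore

$$Z=(Z\cap P^-)+(Z\cap P^+).$$

Now let $y\in J_{(-\infty,m]}\cap J_{[0,\infty)}$, so that $y=\phi(a^-)=\phi(a^+)$ with $a^\pm\in P^\pm$. Then $a^--a^+=z^--z^+$ for some $z^\pm\in Z\cap P^\pm$. The element $a^--z^-=a^+-z^+$ lies in $P^-\cap P^+=P_{[0,m]}$ and maps to $y$. So $y\in J_{[0,m]}$. The other inclusion is clear. $\square$

## 5. Characterisation of coherence for solvable groups

We now prove Theorem 1.4, with $G=T\ltimes U$ as in Section 1. Two properties of $U$ are needed.

First, since $F$ has characteristic zero, the matrix exponential is a $T$-equivariant homeomorphism $\mathfrak u\to U$, with inverse $\log$ ([Mil17], Chapter 14).

Second, every compact subset of $U$ lies in a pro-$p$ subgroup of $U$. Indeed, conjugation by $\mathrm{diag}(p^{-j},p^{-2j},\dots,p^{-nj})$ carries the subset into the pro-$p$ group $\mathbb U_n(\mathcal O_F)$ when $j$ is large, and $U$ is closed in $\mathbb U_n(F)$.

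### 5.1 The condition is necessary

Suppose $kG$ is coherent, and let $t\in T$ with $f(t)\ne0$. Since $f$ is continuous and injective on $\langle t\rangle$, this group is infinite and discrete. So $U\rtimes\langle t\rangle$ is a closed subgroup of $G$ in which $U$ is open. By Lemma 2.2 and Theorem 4.1, there are $s\in\{t,t^{-1}\}$ and a compact open subgroup $C\le U$ with $sCs^{-1}\subseteq C$.

The set $\log C$ is a compact neighbourhood of $0$ in $\mathfrak u$. For each $\beta\in\Phi$ it contains some non-zero $x\in\mathfrak u_\beta$, and hence contains $\beta(s)^ix$ for all $i\ge0$. Compactness forces $v_F(\beta(s))\ge0$. Thus

$$f(T)\subseteq(\mathbb Z_{\ge0})^\Phi\cup(\mathbb Z_{\le0})^\Phi.$$

Summing the coordinates is therefore an injective homomorphism $f(T)\to\mathbb Z$. So $f(T)$ is cyclic, and it has a generator in $(\mathbb Z_{\ge0})^\Phi$. $\square$

### 5.2 The condition is sufficient

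Suppose $f(T)=\mathbb Zf(t)$ with $f(t)\in(\mathbb Z_{\ge0})^\Phi$. Put $T_0=\ker f$, so that $T=T_0\langle t\rangle$. The group $T_c=T_0\cap\mathbb D_n(\mathcal O_F)$ is compact and open in $T$, and $T_0/T_c$ embeds in $\mathbb Z^n$.

Choose an $\mathcal O_F$-lattice in each $\mathfrak u_\beta$, and let $\Lambda$ be their direct sum. For $j\ge0$, let $C_j$ be the subgroup of $U$ generated by $\exp(p^{-j}\Lambda)$. It is open and lies in a pro-$p$ group, so it is compact. Since $T_0$ and $t$ map $\Lambda$ into itself, $T_0$ normalises $C_j$, and $tC_jt^{-1}\subseteq C_j$.

The open subgroups $G_j=\langle T,C_j\rangle$ increase to $G$. By Lemma 2.2, it is enough to fix $j$ and prove that $kG_j$ is coherent.

Let $H=T_0C_j$. This is an open subgroup with $G_j=\langle H,t\rangle$ and $tHt^{-1}\subseteq H$. It has the compact open normal subgroup $T_cC_j$, with quotient $T_0/T_c$. So $kH$ is Noetherian by Lemma 2.1. If $f(t)=0$, then $G_j=H$ and we are done.

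If $f(t)\ne0$, the composite $G_j\to T\to f(T)\cong\mathbb Z$ is a homomorphism $h$ with $h(H)=0$ and $h(t)=1$. Form a graph on $G_j/H$ by joining each vertex $gH$ to its *parent* $gt^{-1}H$. The parent is well defined because $tHt^{-1}\subseteq H$. The group $G_j$ acts on this graph, transitively on vertices, and the vertex $H$ has stabiliser $H$. The graph has the following properties.

* It is connected, because $H$ and $t$ generate $G_j$.
* It is locally finite, because each vertex is the parent of $[H:tHt^{-1}]=[C_j:tC_jt^{-1}]<\infty$ vertices.
* It has no cycle. Passing to the parent lowers $h$ by $1$, so a vertex maximising $h$ on a cycle would have two distinct parents.

By Theorem 3.1, $kG_j$ is coherent. This completes the proof of Theorem 1.4. $\square$

## 6. Coherence for algebraic groups

### 6.1 Solvable and split-semisimple groups

**Proof of Corollary 1.3.** A split-solvable group has the form $\mathbb T\ltimes\mathbb U$, with $\mathbb T$ a split torus and $\mathbb U$ unipotent. It embeds in some $\mathbb{GL}_n$ with $\mathbb T\le\mathbb D_n$ and $\mathbb U\le\mathbb U_n$ ([Bor91], §§10 and 15). So Theorem 1.4 applies, with $T=\mathbb T(F)$.

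Choose linearly independent roots $\alpha,\beta$, and a cocharacter $\lambda$ of $\mathbb T$ with $\langle\alpha,\lambda\rangle>0>\langle\beta,\lambda\rangle$. Then $f(\lambda(p))$ has two coordinates of opposite sign. It is not a multiple of any element of $(\mathbb Z_{\ge0})^\Phi$, so $k\mathbb G(F)$ is not coherent. $\square$

**Proposition 6.1.** *The rings $kGL_2(F)$, $kPGL_2(F)$ and $kSL_2(F)$ are coherent.*

**Proof.** The homothety classes of lattices in $F^2$ are the vertices of a locally finite tree, on which $GL_2(F)$ and $PGL_2(F)$ act vertex-transitively ([Ser80], II.1). The class of $\mathcal O_F^2$ has open stabilisers

$$F^\times GL_2(\mathcal O_F)\cong\mathbb Z\times GL_2(\mathcal O_F)\qquad\text{and}\qquad PGL_2(\mathcal O_F),$$

respectively. So the first two rings are coherent, by Lemma 2.1 and Theorem 3.1. The third is coherent by Lemma 2.2, since $SL_2(F)$ is closed in $GL_2(F)$. $\square$

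**Proof of Theorem 1.1.** A split-semisimple group of rank $1$ is isomorphic to $\mathbb{SL}_2$ or $\mathbb{PGL}_2$ ([Mil17], Chapter 20), so Proposition 6.1 applies to it.

If the rank is at least $2$, let $\mathbb B$ be a Borel subgroup containing a split maximal torus. It is split-solvable, and its roots include two distinct simple roots. By Corollary 1.3, $k\mathbb B(F)$ is not coherent. Since $\mathbb B(F)$ is closed in $G$, Lemma 2.2 shows that $kG$ is not coherent. $\square$

### 6.2 The general linear group

**Proof of Corollary 1.2.** The case $n=1$ follows from Lemma 2.1, and the case $n=2$ is in Proposition 6.1. For $n\ge3$, apply Theorem 1.1 and Lemma 2.2 to the closed subgroup $SL_n(F)$. $\square$
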